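\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Five relations for the mapping class group of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mapping class group of an oriented surface of genus $g$ with at
most one boundary component. We prove that for every $g$ it has a presentation
with two generators and at most five relations. The best earlier bound was
linear in $g$, and for $g\ge4$ at least three relations are necessary. The same
method gives presentations on two generators with three relations for the braid
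groups and with five relations for the integral symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_{g,n}$ be a compact oriented surface of genus $g\ge1$ with $n\in\{0,1\}$
boundary components. Its mapping class group $\cM_{g,n}$ consists of the
orientation preserving homeomorphisms which are the identity on the boundary,
taken up to isotopy. We ask how many relations are needed to define this group.

Hatcher and Thurston \cite{HT} showed in 1980 how to obtain a finite
presentation from the action on a complex of cut systems. Building on their
work and on that of Harer \cite{Harer}, Wajnryb found a simple explicit
presentation \cite{W83}, and he gave a complete elementary proof in \cite{W99}.
For $g\ge3$ his presentation of $\cM_{g,1}$ has $2g+1$ generators and
$2g^2+g+2$ relations, and one more relation defines $\cM_{g,0}$. Matsumoto
\cite{Mat} expressed the relations in terms of Artin groups, and Gervais
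\cite{Ger01} and Labru\`ere and Paris \cite{LP} treated more general surfaces.
Wajnryb \cite{W96} also proved that two generators suffice. In 2005 Korkmaz
\cite[Section~6]{Kor} rewrote Wajnryb's presentation on two generators, with
$4g+1$ relations for $\cM_{g,1}$ and $4g+2$ relations for $\cM_{g,0}$. These
are the smallest numbers for general $g$ which we know of in the literature.

For some other families of groups the number of relations is known to be
bounded. This was proved for the symmetric groups by Bray, Conder,
Leedham-Green and O'Brien \cite{BCLO} and by Guralnick, Kantor, Kassabov and
Lubotzky \cite{GKKL1}, who later reached three generators and seven relations
\cite{GKKL2}. Heald \cite{Heald} deduced a bound for the special automorphism
groups of free groups, using the action of the symmetric group on a basis.

We shall prove that five relations on two generators suffice for the mapping
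class group, whatever the genus. We take as known the presentations of Wajnryb
and Matsumoto and the generating pair of Korkmaz. The rest of the argument is
a computation with braid relations.

Section 2 shows how the relations of a braid group can be recovered one at a
time from a single long relation. Section 3 extends this to the Artin group
which underlies Wajnryb's presentation. We obtain the presentation of
$\cM_{g,1}$ in section 4. Section 5 deals with the closed surface, the
symplectic group and low genus.

We write $a*b=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. Elements $a,b$ of a group
are \emph{braided} if $aba=bab$. A sequence of elements is a \emph{chain} if
consecutive terms are braided and all other pairs commute. We keep the names
which the Dehn twist generators of $\cM_{g,1}$ have in \cite[Theorem~1]{W99}.
Thus $b_1,a_1,e_1,a_2,e_2,\dots,e_{g-1},a_g$ is a chain of $2g$ twists, and the
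twist $b_2$ is braided with $a_2$ and commutes with the other terms of the
chain. Our relations are built from the following words.

\begin{definition}\label{words}
Given letters $x$ and $u$, let
\[
x_1=x,\qquad u_1=u,\qquad x_{i+1}=u_i*x_i,\qquad u_{i+1}=x_i^{-1}u_i .
\]
Further let
\[
f_2=\bigl((u^3*x)(u^4*x)\bigr)^{-1}x_4x_5,\qquad
f_j=x_j*[x_{j+1},x_{j+3}]\quad\text{for } j\ge3,
\]
and for $k\ge5$ let
\[
L_k=f_2f_3\cdots f_{k-3},\qquad
v_k=(x_1x_2\cdots x_{k-4})(x_kx_{k-1}x_{k-2}).
\]
\end{definition}

\begin{theorem}\label{main}
Let $g\ge3$, $k=2g$ and $\delta=a_ge_{g-1}a_{g-1}\cdots e_1a_1b_1$. The group
$\cM_{g,1}$ is generated by $x=a_g$ and $q=\delta b_2\delta^3$ and has defining
relations
\begin{enumerate}
\item[(R1)] $[x,u_3]=1$,
\item[(R2)] $[x,y]=1$,
\item[(R3)] $(x_{k-3}\,y)*x_{k-3}=v_k^{-1}*y$,
\item[(R4)] $L_k\,(y^{-1}*x_k)^{-1}u_k=1$,
\item[(R5)] $x_3=W(u_3,y)$.
\end{enumerate}
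Here $u$ stands for $V(x,q)$ and $y$ stands for $u^{-1}qu^{-3}$, where $V$ and
$W$ are the words in two letters constructed in section 4.
\end{theorem}

\begin{theorem}\label{closed}
Let $g\ge3$. Each of the groups $\cM_{g,0}$ and $\mathrm{Sp}(2g,\Z)$ has a
presentation with two generators and five relations. It is obtained from the
presentation in Theorem \ref{main} by changing only the word $V$.
\end{theorem}

\begin{theorem}\label{braid}
For $k\ge5$ the braid group $B_{k+1}$ has a presentation with generators $x,u$
and with defining relations
\[
[x,u_3]=1,\qquad [x,x_3]=1,\qquad L_ku_{k+1}=1 .
\]
\end{theorem}

\begin{cor}\label{all}
For every $g\ge1$ the groups $\cM_{g,1}$ and $\cM_{g,0}$ have presentations
with two generators and at most five relations. For $g\ge4$ every finite
presentation of either group has at least three relations.
\end{cor}

\begin{remark}
We do not decide whether the least number of relations is three, four or five.
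Our relations are long, and we make no attempt to shorten them. In
\cite{BCLO,GKKL1,GKKL2,Heald} the length of a presentation is controlled as
well.
\end{remark}

The proof runs as follows. Most relations in Wajnryb's presentation say that
two twists commute. Conjugation by $\delta$ reduces their number to a linear
function of $g$. This idea goes back to Artin \cite{Artin} and is the one used
in \cite{Kor}. Another familiar device, used for example in \cite{GKKL2}, is to
replace two relators by a single one from which both can be recovered. We
arrange that this can be done for arbitrarily many relators at once. In the
product $L_k$ all factors after the first are known to commute with a certain
element, so the first factor commutes with it too. This forces the first
factor to be trivial, and it supplies the commutation needed to isolate the
next factor. Relation (R3) passes the commutation with $y$ along the chain in a
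similar way. Two of Matsumoto's relations then remain. We impose one
combination of them when we eliminate the generator $u$, and the other by
means of (R5), which also takes the place of the relation $[x,x_3]=1$.

\section{A presentation of the braid group}

We first collect the properties of braided elements which we need.

\begin{lemma}\label{basic}
Let $a,b,h$ be elements of a group and suppose that $a$ and $b$ are braided.
\begin{enumerate}
\item[(i)] $(ab)*a=b$ and $a*b=b^{-1}*a$.
\item[(ii)] If $h$ and $b*h$ both commute with $a$, then $h$ commutes with $b$.
\item[(iii)] If $h$ commutes with $b$, and $ah$ is braided with $b$, then $h=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each equality in (i) is a restatement of $aba=bab$. In (ii) the element $h$
commutes with $a$ and with $b^{-1}*a=a*b$, hence with $b$. In (iii) we have
$ahbah=bahb$. The left side equals $ab\,hah$ and the right side equals
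$babh=ab\,ah$. Therefore $h=1$.
\end{proof}

Now let $x,u$ be elements of an arbitrary group, and regard the words of
Definition \ref{words} as elements of this group. Let $K_i$ be the subgroup
generated by $x_i$ and $u_i$. Then $K_1\supset K_2\supset\cdots$, and
$f_j\in K_j$ for $j\ge3$. From $u_i=x_iu_{i+1}$ we get
\begin{equation}\label{shift}
u=x_1\cdots x_{i-1}u_i,\qquad u*x_i=(x_1\cdots x_{i-1})*x_{i+1}.
\end{equation}
For $i\ge1$ consider the condition
\[
(C_i)\qquad x_i \text{ commutes with every element of } K_{i+2}.
\]
In particular $(C_1)$ consists of the two relations $[x,u_3]=1$ and
$[x,x_3]=1$.

\begin{lemma}\label{next}
\begin{enumerate}
\item[(i)] The element $x_i$ commutes with $u_{i+2}$ if and only if $x_i$ and
$x_{i+1}$ are braided.
\item[(ii)] If $(C_i)$ holds, then $x_{i+1}$ is braided with $x_i$ and with
$x_{i+2}$. If moreover $x_{i+1}$ commutes with $x_{i+3}$, then $(C_{i+1})$
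holds.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_{i+2}=(x_ix_{i+1})^{-1}u_i$, so
$u_{i+2}*x_i=(x_ix_{i+1})^{-1}*x_{i+1}$. This equals $x_i$ exactly when
$x_{i+1}x_ix_{i+1}=x_ix_{i+1}x_i$, which proves (i).

Assume $(C_i)$. Then $x_i$ and $x_{i+1}$ are braided, by (i). Conjugation by
$u_i=x_iu_{i+1}$ takes $x_i$ to $x_{i+1}$, and it takes $x_{i+1}$ to
$x_i*x_{i+2}=x_{i+2}$. Hence $x_{i+1}$ and $x_{i+2}$ are braided. By (i) again,
$x_{i+1}$ commutes with $u_{i+3}$. The other generator of $K_{i+3}$ is
$x_{i+3}$, and the last assertion follows.
\end{proof}

The next lemma explains the choice of the words $f_j$.

\begin{lemma}\label{factor}
\begin{enumerate}
\item[(i)] If $(C_1)$ holds and $f_2$ commutes with $x_1$, then $f_2=1$, and
$(C_2)$ and $(C_3)$ hold.
\item[(ii)] Let $j\ge3$. If $(C_{j-1})$ and $(C_j)$ hold and $f_j$ commutes
with $x_{j-1}$, then $f_j=1$ and $(C_{j+1})$ holds.
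\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t_i=u^{i-1}*x$. Then $t_1=x_1$, $t_2=x_2$ and, by \eqref{shift} and
$(C_1)$, $t_3=x_1*x_3=x_3$. A relation between the $t_i$ remains true when all
indices are increased by one. So for every $i$ the element $t_i$ is braided
with $t_{i+1}$ and commutes with $t_{i+2}$.

The element $t_1$ commutes with $x_4x_5\in K_3$ and with $f_2$, hence with
$t_4t_5$. It also commutes with $t_3$, and therefore with
\[
(t_4t_5)*t_3=t_4*t_3=t_3^{-1}*t_4 .
\]
Thus $t_1$ commutes with $t_4$, and then with $t_5$. It follows that $t_i$
commutes with $t_{i+3}$ and $t_{i+4}$ for every $i$.

By \eqref{shift} we have $t_4=u*x_3=(t_1t_2)*x_4$. Since $t_4$ commutes with
$t_1t_2$, this gives $x_4=t_4$. In the same way
$t_5=u*x_4=(t_1t_2t_3)*x_5$ gives $x_5=t_5$. Hence $f_2=1$ and
$[x_2,x_4]=[x_3,x_5]=1$. Two applications of Lemma \ref{next} (ii) give
$(C_2)$ and $(C_3)$.

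(ii) By Lemma \ref{next} the element $x_j$ is braided with $x_{j-1}$ and with
$x_{j+1}$. Let $h=[x_{j+1},x_{j+3}]$. Then $h\in K_{j+1}$ commutes with
$x_{j-1}$, by $(C_{j-1})$, and so does $x_j*h=f_j$. By Lemma \ref{basic} (ii)
the element $h$ commutes with $x_j$.

Next, $x_{j+3}\in K_{j+2}$ commutes with $x_j$, by $(C_j)$, and so does
$x_{j+1}*x_{j+3}=hx_{j+3}$. By Lemma \ref{basic} (ii) once more, $x_{j+3}$
commutes with $x_{j+1}$. Thus $f_j=1$, and $(C_{j+1})$ holds by Lemma
\ref{next} (ii).
\end{proof}

\begin{proposition}\label{unfold}
Let $k\ge5$ and let $x,u,E$ be elements of a group such that $(C_1)$ holds and
$L_kE=1$. Suppose that for each $j$ with $1\le j\le k-4$ the following is true:
if $(C_1),\dots,(C_j)$ hold, then $E$ commutes with $x_j$.

Then $E=1$ and $(C_1),\dots,(C_{k-2})$ hold. In particular $x_1,\dots,x_k$ is a
chain, and $u_{k+1}$ commutes with $x_{k-1}$.
\end{proposition}

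\begin{proof}
The element $x_1$ commutes with $f_3,\dots,f_{k-3}\in K_3$ and with $E$. Since
$L_kE=1$, it commutes with $f_2$. By Lemma \ref{factor} (i) we get $f_2=1$,
$(C_2)$ and $(C_3)$.

Let $3\le j\le k-3$, and assume that $f_2=\dots=f_{j-1}=1$ and that
$(C_1),\dots,(C_j)$ hold. Then
\[
f_j^{-1}=f_{j+1}\cdots f_{k-3}E .
\]
The element $x_{j-1}$ commutes with $f_{j+1},\dots,f_{k-3}\in K_{j+1}$, by
$(C_{j-1})$, and it commutes with $E$ because $j-1\le k-4$. So it commutes with
$f_j$. By Lemma \ref{factor} (ii) we get $f_j=1$ and $(C_{j+1})$.

By induction $L_k=1$, hence $E=1$, and $(C_1),\dots,(C_{k-2})$ hold. The last
sentence of the proposition follows from Lemma \ref{next}.
\end{proof}

If $c_1,\dots,c_k$ is a chain, then $(c_i\cdots c_k)*c_j=c_{j+1}$ for
$i\le j<k$. Hence the substitution $x\mapsto c_1$, $u\mapsto c_1\cdots c_k$
gives
\begin{equation}\label{subst}
x_i\mapsto c_i,\quad u_i\mapsto c_i\cdots c_k\quad(i\le k),\qquad
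u_{k+1}\mapsto1,\qquad L_k\mapsto1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{braid}]
Let $\Gamma$ be the group defined by the three relations, and let
$c_1,\dots,c_k$ be the standard generators of $B_{k+1}$. By \eqref{subst} the
above substitution defines a homomorphism $\Gamma\to B_{k+1}$. Proposition
\ref{unfold} applies in $\Gamma$ with $E=u_{k+1}$, since $E\in K_{j+2}$ for
$j\le k-4$. So $x_1,\dots,x_k$ is a chain and $u_{k+1}=1$. By \eqref{shift} we
have $u=x_1\cdots x_k$. Thus $c_i\mapsto x_i$ defines the inverse homomorphism.
\end{proof}

\section{A presentation of the Artin group}

From now on $g\ge3$ and $k=2g$, unless we say otherwise. We number the chain of
twists starting from $a_g$:
\[
(c_1,c_2,c_3,\dots,c_{k-3},c_{k-2},c_{k-1},c_k)
=(a_g,e_{g-1},a_{g-1},\dots,a_2,e_1,a_1,b_1).
\]
Thus $\delta=c_1c_2\cdots c_k$. Let $A_g$ be the abstract group with generators
$c_1,\dots,c_k,b_2$ and with the relations which say that $c_1,\dots,c_k$ is a
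chain, that $b_2$ is braided with $c_{k-3}$, and that $b_2$ commutes with the
other $c_i$. These are the relations (M1) of \cite{W99}. We use both sets of
names for the generators, in $A_g$ and in its quotients.

\begin{proposition}\label{artin}
The group $A_g$ has a presentation with generators $x=c_1$, $u=\delta$, $y=b_2$
and with defining relations {\rm(R1) -- (R4)} and
\begin{enumerate}
\item[(R0)] $[x,x_3]=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group with generators $x,u,y$ and relations (R0) -- (R4).
These relations hold in $A_g$, by \eqref{subst}. For (R3) note that the product
$v_k$ omits $x_{k-3}$, so both sides become $b_2$. We get a homomorphism
$\Gamma\to A_g$. To see that $c_i\mapsto x_i$, $b_2\mapsto y$ defines its
inverse, we must show that $x_1,\dots,x_k,y$ satisfy the relations of $A_g$ and
that $u=x_1\cdots x_k$.

We work in $\Gamma$ and write $c=x_{k-3}$ and $v=v_k$. Relations (R0) and (R1)
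give $(C_1)$. Relation (R3) says that $v^{-1}*y=c*(y*c)$, so it has the
following consequence.
\begin{equation}\label{pass}
\text{If $h$ commutes with $c$ and with $y*c$, then $v*h$ commutes with $y$.}
\end{equation}
This applies in particular to any $h$ which commutes with $c$ and with $y$.

\medskip\noindent
\textbf{Claim.} If $j\le k-4$ and $(C_1),\dots,(C_j)$ hold, then $y$ commutes
with $x_1,\dots,x_j$.

\medskip
For $x_1$ this is (R2). Suppose that $y$ commutes with $x_i$, where $i<j$. Then
$i\le k-5$, so $c\in K_{i+2}$ and $c$ commutes with $x_i$. By \eqref{pass} the
element $v*x_i$ commutes with $y$. We can write
$v=(x_1\cdots x_{i-1})(x_ix_{i+1})w$ with $w\in K_{i+2}$. Here $w$ commutes
with $x_i$, we have $(x_ix_{i+1})*x_i=x_{i+1}$ by Lemmas \ref{next} and
\ref{basic}, and $x_{i+1}$ commutes with $x_1,\dots,x_{i-1}$. Hence
$v*x_i=x_{i+1}$, and the Claim follows by induction.

\medskip
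Let $E=(y^{-1}*x_k)^{-1}u_k$. This element lies in the subgroup generated by
$y$ and $K_k$. By the Claim and (R4) it satisfies the hypotheses of Proposition
\ref{unfold}. Therefore $(C_1),\dots,(C_{k-2})$ hold, $x_1,\dots,x_k$ is a
chain, $u_{k+1}$ commutes with $x_{k-1}$, and
\begin{equation}\label{end}
y^{-1}*x_k=u_k=x_ku_{k+1}.
\end{equation}
By the Claim, $y$ commutes with $x_1,\dots,x_{k-4}$.

We turn to the last three terms of the chain. The relations of a chain give
$v*x_k=x_{k-1}$ and $v*x_{k-1}=x_{k-2}$. By $(C_{k-3})$ the element $u_k$
commutes with $c$, so \eqref{end} shows that $x_k$ commutes with $y*c$. It also
commutes with $c$. By \eqref{pass} the element $x_{k-1}$ commutes with $y$.
Since $x_{k-1}$ commutes with $c$ as well, \eqref{pass} shows that $x_{k-2}$
commutes with $y$.

Now conjugate the braided pair $x_k,x_{k-1}$ by $y^{-1}$. By \eqref{end} we
find that $x_ku_{k+1}$ is braided with $x_{k-1}$, and Lemma \ref{basic} (iii)
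gives $u_{k+1}=1$. Hence $u=x_1\cdots x_k$, by \eqref{shift}, and $y$ commutes
with $x_k$, by \eqref{end}. At this point $y$ commutes with every factor of
$v$. So (R3) becomes $(cy)*c=y$, which says that $y$ and $c$ are braided.
\end{proof}

We shall also need to know that two generators suffice already for $A_g$.

\begin{lemma}\label{two}
The group $A_g$ is generated by $c_1$ and $q=\delta b_2\delta^3$.
\end{lemma}

\begin{proof}
Let $N=k+1$, an odd number. Put $c_j=\delta^{j-1}*c_1$ for all $j\in\Z$. This
agrees with our notation for $1\le j\le k$. The full twist $\delta^N$ is
central in the braid group, so $c_j$ depends only on $j$ modulo $N$. Since
$k-3\equiv-4$, the element $b_2$ commutes with $c_j$ whenever
$j\not\equiv0,-4\pmod N$. Hence
\[
q*c_j=c_{j+4}\qquad\text{whenever } j+3\not\equiv0,-4\pmod N .
\]
If $j=1+4i$ with $0\le i\le N-3$, then $j+3=4(i+1)$ satisfies this condition.
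Therefore
\[
q^i*c_1=c_{1+4i}\qquad\text{for } 0\le i\le N-2 .
\]
So the subgroup generated by $c_1$ and $q$ contains $c_j$ for every
$j\not\equiv-3\pmod N$. It then contains
$\delta=\delta^{-3}*\delta=c_{-2}c_{-1}\cdots c_{N-4}$, hence all the $c_j$,
and finally $b_2=\delta^{-1}q\delta^{-3}$.
\end{proof}

\section{Reduction to five relations}

We first state the two results on which this section depends. Suppose that a
set $X$ of generators of $A_g$ spans a connected Coxeter graph of finite type.
We denote by $\Delta(X)$ the fundamental element of the Artin group on $X$. By
Brieskorn and Saito \cite{BS} the element $\Delta^2(X)$ commutes with every
element of $X$, and in type $E_7$ so does $\Delta(X)$. If $X$ is a chain, then
conjugation by $\Delta(X)$ reverses it. Let
\begin{align*}
r_1&=\Delta^4(b_1,a_1,e_1,a_2)\,\Delta^{-2}(b_1,a_1,e_1,a_2,b_2),\\
r_2&=\Delta^2(a_1,e_1,a_2,e_2,a_3,b_2)\,
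     \Delta^{-1}(b_1,a_1,e_1,a_2,e_2,a_3,b_2),\\
r_3&=\Delta^2(b_2,e_1,a_2,e_2,\dots,e_{g-1},a_g)\,b_1^{2-2g}.
\end{align*}
The sets in $r_1$ are chains, those in $r_2$ have types $E_6$ and $E_7$, and
the set in $r_3$ has type $D_{2g-1}$.

\begin{theorem}[Matsumoto \cite{Mat}, see {\cite[Theorem 2.13]{LP}}]\label{mat}
The natural maps from $A_g$ to $\cM_{g,1}$ and to $\cM_{g,0}$ are onto. Their
kernels are the normal closures $\nc{r_1,r_2}$ and $\nc{r_1,r_2,r_3}$
respectively.
\end{theorem}

In \cite{LP} the first relator begins with $\Delta^4(a_1,e_1,a_2,b_2)$. Our
$r_1$ is its conjugate by $\Delta(b_1,a_1,e_1,a_2,b_2)$.

\begin{theorem}[Korkmaz {\cite[Section 3]{Kor}}]\label{kor}
For $h\ge2$ the group $\cM_{h,1}$ is generated by $b_2$ and
$a_he_{h-1}a_{h-1}\cdots e_1a_1b_1$.
\end{theorem}

From the properties of the fundamental elements we read off the following
facts in $A_g$.
\begin{itemize}
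\item $r_1$ commutes with every generator except possibly $b_2$ and $e_2$.
\item $r_2$ commutes with $a_1,e_1,a_2,e_2,a_3$ and $b_2$.
\item $r_3$ commutes with every generator except possibly $a_1$.
\end{itemize}
Let
\[
\rho=r_1r_2^{-1},\qquad \widetilde{\cM}=A_g/\nc{\rho},
\]
and let $z$ be the common image of $r_1$ and $r_2$ in $\widetilde{\cM}$. By the
first two facts $z$ commutes with every generator. So $z$ is central, and
$\widetilde{\cM}/\langle z\rangle=\cM_{g,1}$ by Theorem \ref{mat}. (Central
extensions of this kind are studied in \cite{Ger96}.) We can now construct the
word $W$.

\begin{lemma}\label{W}
Let $\delta'=c_3c_4\cdots c_k$. There is a word $W$ in two letters such that
$W(\delta',b_2)=c_3z$ in $\widetilde{\cM}$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup of $\widetilde{\cM}$ generated by $\delta'$ and $b_2$.
We have $\delta'=a_{g-1}e_{g-2}\cdots a_1b_1$ and $g-1\ge2$. The inclusion of
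$S_{g-1,1}$ in $S_{g,1}$ takes each generator of $\cM_{g-1,1}$ to the generator
with the same name. So Theorem \ref{kor} gives a word $W_0$ with
$W_0(\delta',b_2)=a_2$ in $\cM_{g,1}$. Its value in $\widetilde{\cM}$ is
$a_2z^i$ for some $i$. Since $z$ is central, $H$ contains
\[
(b_2a_2z^i)*b_2=(b_2a_2)*b_2=a_2=c_{k-3}.
\]
We have $\delta'*c_j=c_{j+1}$ for $3\le j<k$, and $k-3\ge3$. Hence $H$ contains
$c_3,\dots,c_k$. Finally $z$ is the image of $r_1$, which is a word in
$b_2,c_{k-3},\dots,c_k$. So $c_3z\in H$.
\end{proof}

We fix such a word $W$. The next proposition is stated in a form which covers
Theorems \ref{main} and \ref{closed} together.

\begin{proposition}\label{five}
Let $\sigma$ be an element of $A_g$ with $\rho\in\nc{\sigma}$. Using Lemma
\ref{two}, choose a word $V$ such that
\[
V(c_1,\delta b_2\delta^3)=\sigma\delta\quad\text{in } A_g .
\]
Then $A_g/\nc{\sigma,r_1}$ has a presentation with generators $x=c_1$ and
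$q=\delta b_2\delta^3$ and with defining relations {\rm(R1) -- (R5)}, in which
$u$ stands for $V(x,q)$ and $y$ stands for $u^{-1}qu^{-3}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group with three generators $x,u,y$ and with six relations,
namely (R1) -- (R5) and
\begin{enumerate}
\item[(R6)] $u=V(x,uyu^3)$.
\end{enumerate}
By (R1) and (R2) the element $x$ commutes with $u_3$ and with $y$. By (R5) it
then commutes with $x_3$. So (R0) holds in $\Gamma$, and by Proposition
\ref{artin} the group $\Gamma$ is the quotient of $A_g$ by (R5) and (R6).

In $A_g$ relation (R6) reads $\delta=\sigma\delta$, that is $\sigma=1$. The
group $A_g/\nc{\sigma}$ is a quotient of $\widetilde{\cM}$. By Lemma \ref{W},
relation (R5) reads $c_3=c_3z$ in this group, that is $r_1=1$. Hence
$\Gamma=A_g/\nc{\sigma,r_1}$.

Now replace the generator $y$ by $q=uyu^3$, so that $y=u^{-1}qu^{-3}$. Relation
(R6) becomes $u=V(x,q)$. We remove this relation together with the generator
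$u$ by a Tietze transformation, and we are left with the required presentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{five} with $\sigma=\rho$. We have
$\nc{\rho,r_1}=\nc{r_1,r_2}$, so the group obtained is $\cM_{g,1}$, by Theorem
\ref{mat}.
\end{proof}

\begin{remark}
The words $V$ and $W$ can be written down for any given $g$. The proof of Lemma
\ref{two} expresses every generator of $A_g$ in terms of $c_1$ and $q$, and
this gives $V$. A formula for $W_0$ is given in \cite[Section 6]{Kor}, and the
proof of Lemma \ref{W} turns it into $W$.
\end{remark}

\section{The closed surface and the symplectic group}

A further relation of a suitable kind can be included in $\sigma$, so that it
does not increase the number of relations.

\begin{lemma}\label{extra}
Let $m\in A_g$ commute with $e_1$, and let $b$ be one of the generators
$a_1,a_2$. Then Proposition \ref{five} applies to $\sigma=\rho\,[b,m]$, and it
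gives a presentation of $\cM_{g,1}/\nc{[b,m]}$.
\end{lemma}

\begin{proof}
Both $r_1$ and $r_2$ commute with $e_1$, hence so does $\rho$. In the group
$A_g/\nc{\sigma}$ we have $b*m=\rho^{-1}m$. So in this group both $m$ and $b*m$
commute with $e_1$. Since $e_1$ and $b$ are braided, Lemma \ref{basic} (ii)
gives $[b,m]=1$, and then $\rho=1$. Thus $\nc{\sigma}=\nc{\rho,[b,m]}$ and
$\nc{\sigma,r_1}=\nc{r_1,r_2,[b,m]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
For the closed surface we apply Lemma \ref{extra} with $m=r_3$ and $b=a_1$. We
get a presentation of $Q=\cM_{g,1}/\nc{[a_1,r_3]}$. In $Q$ the element $r_3$
commutes with every generator. By Theorem \ref{mat} the group $Q$ maps onto
$\cM_{g,0}$, and the kernel is central.

By \cite[Theorem 3 and Section 5]{W99} the kernel of $\cM_{g,1}\to\cM_{g,0}$ is
the normal closure of one element $h=T_\gamma^{-1}T_{\gamma'}$. Here $T$
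denotes a Dehn twist, and $\gamma,\gamma'$ are disjoint nonseparating curves
which, together with the boundary of $S_{g,1}$, bound a pair of pants. Choose a
simple closed curve $\eta$ which crosses each of $\gamma$ and $\gamma'$ once.
Then $T_\gamma$ and $T_\gamma h$ are both braided with $T_\eta$. The image of
$h$ in $Q$ is central, so it is trivial by Lemma \ref{basic} (iii). Hence
$Q=\cM_{g,0}$.

For the symplectic group we take $m=b_2^{-2}(b_1a_1e_1)^4$, which commutes with
$e_1$ in $A_g$, and $b=a_2$. A regular neighbourhood of the curves of the
twists $b_1,a_1,e_1$ is a torus with two holes. One of its boundary curves is
the curve of $b_2$. Let $b_2'$ be the twist along the other one. The chain
relation $(b_1a_1e_1)^4=b_2b_2'$ shows that $m=b_2^{-1}b_2'$ in $\cM_{g,1}$.
The curve of $a_2$ crosses each of the two boundary curves once, so $b_2$ and
$b_2m=b_2'$ are both braided with $a_2$. By Lemma \ref{basic} (iii),
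\[
\cM_{g,1}/\nc{[a_2,m]}=\cM_{g,1}/\nc{m}.
\]
The element $m$ is a bounding pair map of genus one. Johnson \cite{Joh} proved
that for $g\ge3$ the conjugates of such a map generate the kernel of the
epimorphism $\cM_{g,1}\to\mathrm{Sp}(2g,\Z)$. So the quotient is
$\mathrm{Sp}(2g,\Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
For $g\ge3$ the presentations are given by Theorems \ref{main} and
\ref{closed}. For $g=2$ the generators $b_1,a_1,e_1,a_2,b_2$ form a chain. By
\cite[Theorems 2 and 3]{W99} we obtain $\cM_{2,1}$ from $B_6$ by adding one
relation, and $\cM_{2,0}$ by adding two. Theorem \ref{braid} then gives
presentations on two generators with four and five relations respectively. For
$g=1$ we have the classical presentations of $\cM_{1,1}=B_3$ and
$\cM_{1,0}=\mathrm{SL}(2,\Z)$, with one and two relations.

Now let $g\ge4$ and let $G$ be $\cM_{g,1}$ or $\cM_{g,0}$. Then $H_1(G;\Z)=0$
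and $H_2(G;\Z)\cong\Z$ (see \cite{Harer,KS}). Suppose that $G$ has a
presentation with $p$ generators and $r$ relations. The second homology group
of the presentation complex is then free abelian of rank $r-p$, and it maps
onto $H_2(G;\Z)$. Hence $r\ge p+1$. Since $G$ is not cyclic, $r\ge3$.
\end{proof}

\end{document}
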